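# Convex Fujita numbers are not determined by the diffeomorphism type

Claude

*Autonomous unpublished manuscript*

**Abstract** — In every dimension $n\ge 2$ we construct a connected smooth family of canonically polarized varieties that has both a Fujita simple and a Fujita extreme member. For $n\neq 3$ the fundamental group can be any projective group. We also disprove the conjecture of Küronya and Mustopa on Fujita numbers in smooth fibrations: the Fujita number of the total space is not bounded by any function of those of the base and the fibers.

## 1. Introduction

### 1.1. History and motivation

Let $X$ be a smooth complex projective variety of dimension $n$, and let $L$ be an ample divisor on $X$. Fujita [Fuj87] conjectured that $K_X+mL$ is globally generated for $m\ge n+1$. Han [Han26] has recently obtained a bound linear in $n$, and a proof of the conjecture is given in the preprint [Ope26]. We use neither result.

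On a particular variety a much smaller $m$ may suffice. By Lefschetz's theorem, $m=2$ works on every abelian variety, and one would like to know how far such behavior is dictated by topology. Chen, Küronya, Mustopa and Stix [CKMS23a] raised this question and showed that the fundamental group does not determine the optimal bound. Their argument leaves open whether finer invariants do, such as the homotopy type or the Chern classes. In a related direction, Küronya and Mustopa [KM18] conjectured that in a smooth fibration the optimal bound is controlled by the base and the fibers. We answer both questions in the negative.

### 1.2. Fujita numbers

All varieties are connected and defined over $\mathbb C$. We write line bundles additively and often omit pullbacks.

**Definition 1.1** ([CKMS23a], [KM18]). Let $X$ be a smooth projective variety.

1. The **convex Fujita number** $\operatorname{Fu}(X)$ is the least $m_0\ge0$ such that $K_X+L_1+\dots+L_m$ is globally generated whenever $m\ge m_0$ and all $L_i$ are ample.
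2. $X$ is **Fujita simple** if $\operatorname{Fu}(X)=0$, and **Fujita extreme** if $\operatorname{Fu}(X)\ge\dim X+1$.
3. The **Fujita number** $f_X$ is the least $m_0\geq 1$ such that $K_X+mL$ is globally generated whenever $m\ge m_0$ and $L$ is ample. For a smooth fibration $\varphi$, the maximum of the Fujita numbers of its fibers is denoted $f_\varphi$.

Thus $f_X\le\max\{1,\operatorname{Fu}(X)\}$.

**Conjecture 1.2** ([KM18, Conjecture 5.8]). *Every smooth fibration $\varphi\colon X\to Y$ of smooth projective varieties satisfies $f_X\le f_\varphi\cdot f_Y$.*

### 1.3. Fujita numbers in a deformation class

A group is called **projective** if it occurs as the fundamental group of a smooth projective variety.

**Theorem A** (see Theorems 4.3 and 4.4). *Let $n\ge2$ and let $\pi$ be a projective group. If $n=3$, assume that $\pi$ is the fundamental group of a smooth projective curve, for example the trivial group. Then there is a smooth projective family of $n$-folds over a smooth connected base such that*

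1. *every fiber has ample canonical bundle and fundamental group $\pi$,*
2. *some fiber is Fujita simple, and*
3. *some fiber $X$ carries an ample divisor $L$ for which $K_X+nL$ has a base point. In particular, $X$ is Fujita extreme.*

Fujita's conjecture allows no wider gap for $f_X$. Ehresmann's theorem gives the following consequence.

**Corollary B.** *In every dimension $n\geq 2$, the oriented diffeomorphism type, the Chern classes and the Hodge numbers together determine neither $\operatorname{Fu}(X)$ nor $f_X$. This holds even for simply connected canonically polarized varieties.*

Each of the two kinds of fiber was known to exist separately. Fujita simple varieties with arbitrary projective fundamental group appear in [CKMS23a], and Fujita extreme surfaces with arbitrary projective fundamental group in [CKMS23b]. Catanese [Cat22] showed that Fujita's bound is sharp for varieties of general type. The new point is that the two extremes can deform into each other.

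Our varieties are complete intersections in a projective bundle with a negative section $\Sigma$. A general one meets $\Sigma$ in a single point, and the residue theorem turns this point into a base point. The main step is to show that the tautological bundle, which is not nef on the ambient space, becomes ample on the complete intersection. As in Miranda's examples [Laz04, Example 5.2.1], ampleness comes from a family of curves all of whose members are irreducible.

For $n\ge3$ we then deform the complete intersection until it contains $\Sigma$. This shrinks its ample cone to that of the ambient space and makes it Fujita simple. For $n=2$ we deform to one of the surfaces of [CKMS23a].

### 1.4. Fujita numbers in fibrations

**Theorem C** (see Theorem 5.2). *For every $N\ge2$ there is a smooth fibration $\varphi\colon X\to Y$ with $\dim X=N+3$ such that all fibers are Fujita simple, $\operatorname{Fu}(Y)=1$, and $f_X\ge N$. In particular $f_\varphi=f_Y=1$, and Conjecture 1.2 is false.*

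The conjecture fails even for products. So does the formula $\operatorname{Fu}(X\times Y)=\max\{\operatorname{Fu}(X),\operatorname{Fu}(Y)\}$, which is proved in [CKMS23a] when the two Picard varieties have no common isogeny factor.

**Proposition D** (see Proposition 5.4). *There are two Fujita simple abelian surfaces whose product $X$ has $\operatorname{Fu}(X)=f_X=2$.*

We do not know whether the restriction on $\pi$ for $n=3$ in Theorem A is necessary. Nor do we know whether the unbounded failure in Theorem C occurs for products.

## 2. Preliminaries

### 2.1. Base points from residues

The following is a classical statement of Cayley–Bacharach type.

**Lemma 2.1.** *Let $D_1,\dots,D_n$ be effective divisors on a smooth projective $n$-fold $X$ whose scheme-theoretic intersection is a single reduced point $x$. Then $x$ is a base point of $K_X+D_1+\dots+D_n$.*

*Proof.* A section is a meromorphic $n$-form with poles bounded by $\sum D_i$. By the global residue theorem [GH78, Chapter 5, §1], its residues at the points of $\bigcap D_i$ sum to zero. There is only one residue, and it is a nonzero multiple of the value of the section at $x$. ∎

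### 2.2. Irreducibility of complete intersection curves

We say that a space of sections of a vector bundle $\mathcal E$ **separates** a finite subscheme $\zeta$ if it surjects onto $H^0(\mathcal E|_\zeta)$. We say that $\mathcal E$ separates $\zeta$ if $H^0(\mathcal E)$ does.

Suppose that $C$ is locally defined by $s$ equations in a smooth variety of dimension $s+1$. Its **Jacobian scheme** $\operatorname{Jac}(C)\subseteq C$ is defined by the ideal $\mathfrak j$ of $s\times s$ minors of the Jacobian matrix. This is the first Fitting ideal of $\Omega_C$, so it depends only on $C$.

If $\operatorname{Jac}(C)$ is finite, then $C$ is a generically smooth local complete intersection of pure dimension one. In particular it is reduced.

**Lemma 2.2.** *Let $T$ be a smooth projective variety of dimension $s+1$, and let $C\subset T$ be the zero scheme of $s$ sections of a nef and big line bundle $D$. If $\operatorname{Jac}(C)$ is finite and is separated by $K_T+sD$, then $C$ is an integral curve.*

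*Proof.* Kawamata–Viehweg vanishing gives $H^j(T,-jD)=0$ for $1\le j\le s$. By the Koszul complex, $h^0(\mathcal O_C)=1$. Let $\nu\colon\widetilde C\to C$ be the normalization, and consider
$$0\longrightarrow\nu_*\omega_{\widetilde C}\longrightarrow\omega_C\longrightarrow\mathcal Q\longrightarrow0 .$$
The canonical map $\Omega_C\to\omega_C$ has image $\mathfrak j\,\omega_C$. It factors through $\nu_*\omega_{\widetilde C}$, because Kähler forms pull back to regular forms on $\widetilde C$. Hence $\mathcal Q$ is a quotient of $\omega_C|_{\operatorname{Jac}(C)}$.

Since $\omega_C=(K_T+sD)|_C$, the hypothesis implies that $H^0(\omega_C)\to H^0(\mathcal Q)$ is surjective. Therefore $h^1(\omega_{\widetilde C})=h^1(\omega_C)$. By duality $h^0(\mathcal O_{\widetilde C})=h^0(\mathcal O_C)=1$, so $C$ is irreducible. ∎

### 2.3. Singularities in a general family of curves

We will apply Lemma 2.2 to every member of a family, so we need a uniform bound on the Jacobian schemes. The first half of the next proof is the standard argument, due to Tougeron, that non-isolated singularities have infinite codimension.

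**Lemma 2.3.** *For all $s,d\ge1$ there is an integer $\ell=\ell(s,d)$ with the following property. Let $\mathcal T\to Q$ be a smooth morphism of varieties of relative dimension $s+1$, with $\dim Q=d$. Let $\mathcal E$ be a vector bundle of rank $s$ on $\mathcal T$, and let $\sigma_0\in H^0(\mathcal E)$. Let $V\subseteq H^0(\mathcal E)$ be a finite-dimensional space that separates every subscheme of length at most $\ell$ contained in a fiber.*

*Then, for general $\sigma\in V$ and all $q\in Q$, the zero scheme $C_q$ of $\sigma_0+\sigma$ in $\mathcal T_q$ has a finite Jacobian scheme of length at most $\ell$.*

*Proof.* Let $R=\mathbb C[[z_0,\dots,z_s]]$, with maximal ideal $\mathfrak m$. For $h\in R^s$, let $I(h)$ be the ideal generated by the entries of $h$ and the maximal minors of its Jacobian matrix. Put $\tau(h)=\dim R/I(h)$. By Nakayama's lemma,
$$\tau(h)>r\iff\dim R/(I(h)+\mathfrak m^{r+1})>r .$$
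This condition therefore defines a closed subset $W_r\subseteq(R/\mathfrak m^{r+2})^s$. The set $W_0$ has codimension $s+2$.

We claim that $\operatorname{codim}W_r\to\infty$. As $W_{r+1}$ lies in the preimage of $W_r$, the codimension is nondecreasing. Suppose that it is eventually equal to $c$. For large $r$, each component of $W_{r+1}$ of codimension $c$ is then the full preimage of such a component of $W_r$. There are finitely many of these components, so some jet modulo $\mathfrak m^{r+2}$ has only extensions with $\tau=\infty$.

Choose a polynomial representative of this jet, and add general homogeneous forms of degree $r+2$ to its entries. By generic smoothness, the resulting zero scheme is smooth of codimension $s$ away from the origin. So $\tau<\infty$, and this contradiction proves the claim.

Now fix $r$ with $\operatorname{codim}W_r>d+s+1$, and put $\ell=(d+1)\dim R/\mathfrak m^{r+2}$. Then $V$ prescribes arbitrary jets modulo $\mathfrak m^{r+2}$ at any $d+1$ points of a fiber. Since $\dim\mathcal T=d+s+1$, a general $\sigma$ gives $\tau\le r$ at every point of every fiber.

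The configurations of $d+1$ distinct points in a common fiber have dimension $d+(d+1)(s+1)$. Requiring $\tau>0$ at all points of a given configuration imposes $(d+1)(s+2)$ conditions, which is one more than this dimension. So for general $\sigma$, every $\operatorname{Jac}(C_q)$ has at most $d$ points, and its length is at most $dr\le\ell$. ∎

## 3. Fujita extreme complete intersections

### 3.1. The ambient projective bundle

Let $S$ be a smooth projective variety of dimension $s\geq 1$, and let $B$ be a line bundle on $S$ with the following property:

$(*)$ there are $b_1,\dots,b_s\in H^0(S,B)$ whose common zero scheme is a single reduced point $o$.

The base locus of $B$ is then finite, so $B$ is nef. Choose a line bundle $A$ such that $A$, $A+B$ and $K_S+A+sB$ are very ample. For $n\ge2$, let
$$P=\mathbb P\big(\mathcal O_S^{\oplus n}\oplus\mathcal O_S(-A)\big)\longrightarrow S$$
be the bundle of rank one quotients. Write $L=\mathcal O_P(1)$ and $H=L+A$.

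The summands give fiber coordinates $y_1,\dots,y_n\in H^0(L)$ and $u\in H^0(H)$. The section $\Sigma=\{y_1=\dots=y_n=0\}\cong S$ satisfies
$$H|_\Sigma=0,\qquad L|_\Sigma=-A .$$
The bundle $H$ is globally generated. It contracts $\Sigma$ and embeds $P\setminus\Sigma$ in a cone over $S\times\mathbb P^{n-1}$. Consequently $jH$ separates every subscheme of $P\setminus\Sigma$ of length at most $j+1$.

For $k\ge1$ put
$$D=kH+B,\qquad U=H^0(P,\mathcal I_\Sigma\otimes D).$$
The space $U$ contains $y_i\cdot H^0(S,A+B)\cdot H^0(P,(k-1)H)$ for all $i$. Hence

$(**)$ $U$ generates $\mathcal I_\Sigma\otimes D$, and separates every subscheme of $P\setminus\Sigma$ of length at most $k$.

We have $K_P=-(n+1)H+K_S+nA$. So a smooth complete intersection $X$ of $s$ members of $|D|$ has dimension $n$ and
$$K_X=\big((sk-n-1)H+K_S+nA+sB\big)\big|_X. \tag{3.1}$$

### 3.2. Complete intersections meeting $\Sigma$ in one point

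**Proposition 3.1.** *Assume one of the following.*

* (a) *$k\ge\ell(s,n-1)+2$.*
* (b) *$(n,s,k)=(2,3,1)$, and both $A+B$ and $K_S+A+3B$ separate all subschemes of $S$ of length at most $\ell(2,1)$.*

*Then for general $G_1,\dots,G_s\in U$, the scheme*
$$X=\{b_1u^k+G_1=\dots=b_su^k+G_s=0\}\subset P$$
*is a smooth connected $n$-fold, $L|_X$ is ample, and $K_X+nL|_X$ has a base point.*

*Proof.* The scheme $X\cap\Sigma$ is the reduced point $x$ over $o$. The equations of $X$ restrict to local coordinates on $\Sigma$ at $x$, so $X$ is smooth of dimension $n$ there. Away from $\Sigma$, the same follows from $(**)$ and generic smoothness.

The coordinates $y_i$ define a smooth morphism $P\setminus\Sigma\to\mathbb P^{n-1}$. The closure $T_p$ of its fiber over $p$ is a copy of $\mathbb P(\mathcal O_S\oplus\mathcal O_S(-A))$, and it contains $\Sigma$ as a divisor. The restriction $D|_{T_p}$ is nef and big, and
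$$K_{T_p}+sD=(sk-2)H+K_S+A+sB. \tag{3.2}$$
Put $C_p=X\cap T_p$. Near $x$, this is a smooth curve transversal to $\Sigma$.

*Claim. $C_p$ is an integral curve for every $p\in\mathbb P^{n-1}$.*

In case (a), apply Lemma 2.3 to $P\setminus\Sigma\to\mathbb P^{n-1}$, with $\mathcal E=D^{\oplus s}$, $\sigma_0=(b_iu^k)_i$ and $V=U^s$. Its hypothesis holds by $(**)$. So each $\operatorname{Jac}(C_p)$ is a subscheme of $T_p\setminus\Sigma$ of length at most $\ell(s,n-1)\le sk-2$. The line bundle (3.2) separates it, and Lemma 2.2 proves the claim.

In case (b), the equations of $X$ form a vector equation
$$ub+y_1g_1+y_2g_2=0,$$
where $b=(b_1,b_2,b_3)$ and $g_1,g_2\in H^0(S,A+B)^3$ are general. The vectors $g_1(o)$ and $g_2(o)$ are independent, so $x$ is the only point of $X$ over $o$.

On $S\setminus\{o\}$, the cokernel $\mathcal F$ of $b\colon\mathcal O(A)\to\mathcal O(A+B)^{\oplus3}$ is a vector bundle of rank two. For $p=(p_1:p_2)$, projection to $S$ identifies $C_p\setminus\{x\}$ with the zero scheme of the image of $p_1g_1+p_2g_2$ in $\mathcal F$.

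Apply Lemma 2.3 to $(S\setminus\{o\})\times\mathbb P^1\to\mathbb P^1$, with $\mathcal E=\mathcal F\boxtimes\mathcal O(1)$, $\sigma_0=0$, and $V$ the space of images of all sections $y_1g_1+y_2g_2$. It follows that each $\operatorname{Jac}(C_p)$ has length at most $\ell(2,1)$ and embeds in $S$. Here (3.2) equals $H+K_S+A+3B$ with $H$ globally generated, so it separates $\operatorname{Jac}(C_p)$. Lemma 2.2 again proves the claim.

The curves $C_p$ cover $X$ and all pass through $x$, so $X$ is connected.

To prove ampleness, let $W\subseteq X$ be a closed subvariety of positive dimension. Some $y_j$ is not identically zero on $W$. If it had no zero on $W$, then the functions $y_i/y_j$ would be regular on $W$, hence constant. Then $W\subseteq C_p$ for some $p$, and the claim gives $W=C_p\ni x$. This contradicts $y_j(x)=0$.

Thus $y_j$ cuts out a nonzero effective Cartier divisor on $W$. Induction on the dimension gives $(L^{\dim W}\cdot W)>0$, and $L|_X$ is ample by the Nakai–Moishezon criterion.

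Finally, the $n$ divisors $\{y_i=0\}$ on $X$ intersect in the reduced point $x$. By Lemma 2.1, $x$ is a base point of $K_X+nL|_X$. ∎

## 4. Deformations with prescribed fundamental group

### 4.1. Complete intersections containing $\Sigma$

We keep the notation of §3.1 and now omit the terms $b_iu^k$ from the equations.

**Proposition 4.1.** *Assume that $B$ is ample, $n\ge\max\{3,2s\}$ and $k\ge n+2$. Then for general $G_1,\dots,G_s\in U$, the scheme*
$$X'=\{G_1=\dots=G_s=0\}$$
*is a smooth Fujita simple $n$-fold with $\pi_1(X')\cong\pi_1(S)$. Moreover, every smooth complete intersection of $s$ members of $|D|$ has ample canonical bundle.*

*Proof.* For $j\le s$, put $X'_j=\{G_1=\dots=G_j=0\}$. By $(**)$ and Bertini's theorem, $X'_j$ is smooth of codimension $j$ away from $\Sigma$. Along $\Sigma$, the differentials $dG_1,\dots,dG_j$ are general sections of the globally generated bundle
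$$N_{\Sigma/P}^\vee\otimes D\cong\mathcal O_S(A+B)^{\oplus n}.$$
The locus where they are dependent has expected codimension $n-j+1>s$, so it is empty. Hence every $X'_j$ is smooth.

The bundle $H$ is the tautological bundle of $\mathbb P(\mathcal O_S(A)^{\oplus n}\oplus\mathcal O_S)$. So $aH+M$ is ample whenever $a>0$ and $M$ is ample on $S$. In particular, $D$ is ample. Since $n\ge3$, the Lefschetz theorems for $\pi_1$ and $\operatorname{Pic}$ [Laz04, §3.1] apply at each step. They show that $X'$ is connected and that
$$\pi_1(X')\cong\pi_1(S),\qquad\operatorname{Pic}(X')=\mathbb ZH\oplus\operatorname{Pic}(S).$$

Suppose that $aH+M$ is ample on $X'$. The fibers of $X'\to S$ have positive dimension, so $a\ge1$. Since $\Sigma\subset X'$ and $H|_\Sigma=0$, the bundle $M$ is ample on $S$.

Now let $L_i=a_iH+M_i$ be ample on $X'$ for $i=1,\dots,m$, where $m\ge0$. By (3.1),
$$K_{X'}+\sum_iL_i=\Big(sk-n-1+\sum_ia_i\Big)H+\Big(K_S+nA+sB+\sum_iM_i\Big).$$
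The first summand is a positive multiple of the globally generated bundle $H$. Since $n\ge s$, Kodaira vanishing shows that the second summand is $0$-regular on $S$ with respect to $A$. So it is globally generated too, and $\operatorname{Fu}(X')=0$.

The same argument shows that $K_S+(n-1)A+sB$ is globally generated. Hence $K_S+nA+sB$ is ample, and so is the bundle (3.1). ∎

### 4.2. Dimension at least three

We first construct the base $S$, using the usual blow-up of a pencil.

**Lemma 4.2.** *For every projective group $\pi$ there is a smooth projective surface $S$ with $\pi_1(S)\cong\pi$ and an ample line bundle $B$ satisfying $(*)$.*

*Proof.* By taking products with projective spaces and then hyperplane sections, we can realize $\pi$ in every dimension at least two. Let $S_0$ be a surface with fundamental group $\pi$. Choose a Lefschetz pencil in $|M|$, where $M$ is three times a very ample divisor. Its base scheme is reduced, and each member is smooth except for at most one node.

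Suppose that a member splits as $C+C'$. Put $\alpha=(M\cdot C)\ge3$ and $\beta=(M\cdot C')\ge3$. The Hodge index theorem gives
$$(C\cdot C')=\alpha-(C^2)\ge\alpha-\frac{\alpha^2}{\alpha+\beta}=\frac{\alpha\beta}{\alpha+\beta}>1 .$$
This is impossible with only one node, so all members are irreducible.

Let $S$ be the blow-up of $S_0$ in all base points but one, and let $B$ be the class of the strict transforms of the members. Then $\pi_1(S)\cong\pi$, condition $(*)$ holds, and $(B^2)=1$. A curve of $B$-degree zero would be contained in a member of the pencil on $S$. These members are irreducible of degree one, so no such curve exists, and $B$ is ample. ∎

**Theorem 4.3.** *Theorem A holds for $n\ge3$.*

*Proof.* If $n=3$, let $S$ be a curve with fundamental group $\pi$, and let $B$ be the class of a point. If $n\ge4$, take $(S,B)$ from Lemma 4.2. In both cases $n\ge2s$. Choose $A$ as in §3.1 and $k\ge\max\{n,\ell(s,n-1)\}+2$.

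For $(\lambda,G)\in\mathbb C\times U^s$, consider
$$X_{\lambda,G}=\{\lambda b_1u^k+G_1=\dots=\lambda b_su^k+G_s=0\}\subset P .$$
The parameters for which $X_{\lambda,G}$ is smooth of dimension $n$ form a Zariski open subset of a vector space. Over this connected base we obtain a smooth projective family.

For general $G$, the family contains $X_{1,G}$, which has property (3) by Proposition 3.1(a). It also contains $X_{0,G}$, which is Fujita simple with fundamental group $\pi$ by Proposition 4.1. All fibers are diffeomorphic, and all have ample canonical bundle by Proposition 4.1. ∎

### 4.3. Surfaces

**Theorem 4.4.** *Theorem A holds for $n=2$.*

*Proof.* Take a smooth projective threefold with fundamental group $\pi$, and three general members of a very ample linear system on it. Blow up all but one of their common points. We obtain a threefold $S$ with $\pi_1(S)\cong\pi$, on which the class $B$ of the strict transforms satisfies $(*)$.

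For a sufficiently ample divisor $M_0$, put
$$A=B+5M_0,\qquad M=B+2M_0,$$
so that $3B+2A=5M$. The hypotheses of §3.1 and of Proposition 3.1(b) then hold, and both $M$ and $K_S+5M$ are very ample. The smooth members of $|5M|$ form a connected family of surfaces with ample canonical bundle and fundamental group $\pi$. We show that this family has the required members.

Let $X=\{ub+y_1g_1+y_2g_2=0\}\subset P$ be the surface of Proposition 3.1(b). For general $g_1,g_2$, the $3\times3$ matrix with columns $b,g_1,g_2$ has rank at least two everywhere on $S$. At $o$, this holds because $g_1(o)$ and $g_2(o)$ are independent. Elsewhere, rank one would mean that $g_1$ and $g_2$ both vanish in the rank two bundle $\mathcal F$. That is a condition of codimension four on a threefold.

The cokernel of the transposed matrix is therefore a line bundle on the scheme $\{\det(b,g_1,g_2)=0\}$, and $X$ is its projectivization. So $X$ maps isomorphically onto this scheme, which is thus a smooth member of $|3B+2A|=|5M|$. This gives property (3).

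A very general $X'\in|5M|$ is Fujita simple by the argument of [CKMS23a, Proposition 4.1], which we recall. Since $5M$ is very ample and $K_S+5M$ is globally generated, the Noether–Lefschetz theorem [RS09, Theorem 1] gives $\operatorname{Pic}(X')=\operatorname{Pic}(S)$. Hence all intersection numbers on $X'$ are divisible by $5$.

An ample divisor $L'$ on $X'$ therefore has $(L'^2)\ge5$. By Reider's theorem [Rei88], a base point of $K_{X'}+L'$ would yield an effective divisor $E$ with $(L'\cdot E)-(E^2)=1$, which is impossible. As $K_{X'}$ is itself globally generated, $\operatorname{Fu}(X')=0$. ∎

**Remark 4.5.** In Theorem 4.3 the general member of the family is Fujita extreme. In Theorem 4.4 the very general member is Fujita simple. So $\operatorname{Fu}$ can both decrease and increase under smooth specialization.

## 5. Fibrations and products

### 5.1. Abelian surfaces and commutator pairings

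For every $d\geq 1$, a very general polarized abelian surface $(Z,\Theta)$ of type $(1,d)$ has $\operatorname{NS}(Z)=\mathbb Z\Theta$.

**Lemma 5.1.** *Let $(Z,\Theta)$ be an abelian surface of type $(1,d)$ with $\operatorname{NS}(Z)=\mathbb Z\Theta$. If $d>2r$, then every ample line bundle on $Z$ separates all subschemes of length $r$. In particular, $Z$ is Fujita simple if $d\ge3$.*

*Proof.* We use the theorem of Reider and Beltrametti–Sommese [Rei88], [BS91]: if $M$ is nef with $(M^2)\ge4r+1$ and $K_Z+M$ fails to separate a subscheme of length $r$, then some nonzero effective divisor $E$ has $(M\cdot E)<2r$.

Here $K_Z=0$. For $M$ ample, both $(M^2)$ and $(M\cdot E)$ are positive multiples of $2d>4r$, so no such $E$ exists. ∎

We recall some facts about theta groups [Mum70, §23]. Let a finite abelian group $G$ act on a projective variety, and let $M$ be a line bundle whose isomorphism class is $G$-invariant. The lifts of elements of $G$ to $M$ form a central extension of $G$ by $\mathbb C^*$. Its commutator is an alternating pairing $e_M\colon G\times G\to\mathbb C^*$. This pairing is multiplicative in $M$ and compatible with equivariant pullback. The bundle $M$ admits a $G$-linearization if and only if $e_M=1$.

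For translations of an abelian variety, invariance and the pairing depend only on the numerical class of $M$. If $\Theta$ has type $(1,d)$, the translations preserving it form a group $K(\Theta)\cong(\mathbb Z/d)^2$, on which $e_\Theta$ is nondegenerate.

### 5.2. Smooth fibrations

**Theorem 5.2.** *For every $N\ge2$ there is a smooth fibration $\varphi\colon X\to Y$ with $\dim X=N+3$, whose fibers are Fujita simple abelian surfaces, such that $\operatorname{Fu}(Y)=1$ and $f_X\ge N$.*

*Proof.* Let $G=(\mathbb Z/N)^2$. We identify an alternating pairing on $G$ with its value on the standard basis, and we let $G$ act on three varieties.

* On $\mathbb P^{N-1}$, it acts by the cyclic shift of coordinates and by $\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{N-1})$, where $\varepsilon$ is a primitive $N$-th root of unity. Then $e_{\mathcal O(1)}$ is a primitive $N$-th root of unity.
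* Let $(Z,\Theta)$ have type $(1,3N^2)$ and Picard rank one. Let $G$ act by translations through the $N$-torsion subgroup of $K(\Theta)$. This subgroup is generated by $3N$ times a basis of $K(\Theta)$. Since $3N^2$ divides $(3N)^2$, we get $e_\Theta=1$ on $G$. Hence $e_M=1$ for every line bundle $M$ on $Z$.
* Let $(Z',\Theta')$ have type $(1,N(N+1))$ and Picard rank one. As $N$ and $N+1$ are coprime, $e_{\Theta'}$ is nondegenerate on the $N$-torsion subgroup of $K(\Theta')$. Identify $G$ with this subgroup in such a way that $e_{\Theta'}=e_{\mathcal O(1)}^{-1}$.

The diagonal actions below are free, so the projection
$$\varphi\colon X=(\mathbb P^{N-1}\times Z\times Z')/G\longrightarrow Y=(\mathbb P^{N-1}\times Z)/G$$
is a smooth fibration of smooth projective varieties. Its fibers are isomorphic to $Z'$, which is Fujita simple by Lemma 5.1.

An ample line bundle on $Y$ pulls back to a linearized bundle $\mathcal O(a)\boxtimes M$ with $a>0$ and $M$ ample. Its pairing $e_{\mathcal O(1)}^a$ must be trivial, so $N$ divides $a$. Therefore, if $L_1,\dots,L_m$ are ample on $Y$ and $m\ge1$, then $K_Y+\sum L_i$ pulls back to $\mathcal O(a')\boxtimes M'$ with $a'\ge0$ and $M'$ ample.

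Each $G$-orbit in $\mathbb P^{N-1}\times Z$ projects to $N^2$ distinct points of $Z$, and $M'$ separates these by Lemma 5.1. Since $\mathcal O(a')$ is globally generated, $\mathcal O(a')\boxtimes M'$ separates the orbit. Taking $G$-invariants shows that $K_Y+\sum L_i$ is globally generated. As $K_Y$ is not nef, $\operatorname{Fu}(Y)=1$.

The ample bundle $\mathcal O(1)\boxtimes\Theta\boxtimes\Theta'$ has trivial pairing, so it descends to an ample line bundle $L$ on $X$. The pullback of $K_X+(N-1)L$ to $\mathbb P^{N-1}\times\{z\}\times\{z'\}$ is $\mathcal O(-1)$. Thus $K_X+(N-1)L$ is not globally generated, and $f_X\ge N$. ∎

**Remark 5.3.** The finite étale cover $\mathbb P^{N-1}\times Z$ of $Y$ has convex Fujita number $N$, by the product formula of [CKMS23a]. So the convex Fujita number of an étale cover is also not bounded in terms of that of its base.

### 5.3. Products

The last construction is a variant of Zarhin's trick.

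**Proposition 5.4.** *Let $(Z,\Theta)$ be an abelian surface of type $(1,5)$ and Picard rank one, with dual $\widehat Z$. Then $Z$ and $\widehat Z$ are Fujita simple, while $\operatorname{Fu}(Z\times\widehat Z)=f_{Z\times\widehat Z}=2$.*

*Proof.* Let $\lambda\colon Z\to\widehat Z$ be the isogeny of degree $25$ defined by $\Theta$. The dual polarization $\widehat\Theta$ has type $(1,5)$ and satisfies $\lambda^*\widehat\Theta\equiv5\Theta$; see [BL04, §14.4]. It is primitive, so it generates $\operatorname{NS}(\widehat Z)$. By Lemma 5.1, both surfaces are Fujita simple.

Let $\mathcal P$ be the Poincaré bundle, and put $M=\Theta+\widehat\Theta+2\mathcal P$ on $Z\times\widehat Z$. If $p_1,p_2$ are the projections of $Z\times Z$, then
$$(\mathrm{id}\times\lambda)^*\mathcal P\equiv(p_1+p_2)^*\Theta-p_1^*\Theta-p_2^*\Theta .$$
It follows that
$$(\mathrm{id}\times\lambda)^*M\equiv(p_1+2p_2)^*\Theta+p_2^*\Theta .$$
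The right-hand side is the pullback of $\Theta\boxtimes\Theta$ under an automorphism of $Z\times Z$. It is therefore ample with Euler characteristic $25$.

Hence $M$ is ample with $h^0(M)=\chi(M)=1$, and so it is not globally generated. This shows that both Fujita numbers of $Z\times\widehat Z$ are at least $2$. They are at most $2$ because a sum of two ample line bundles on an abelian variety is globally generated [BS96, Theorem 1.1]. ∎
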